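\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zeros of Sobolev Orthogonal Polynomials]{Point Mass Perturbations and the Boundedness of Zeros of Sobolev Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given compactly supported measures $\mu_0$ and $\mu_1$ on the real line, we study whether the zeros of the polynomials orthogonal with respect to
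$$
\langle p,q\rangle=\int p\,\overline{q}\,d\mu_0+\int p'\,\overline{q'}\,d\mu_1
$$
form a bounded set. We prove that they do so for every $\mu_1$ if and only if $\mu_0$ satisfies the Poincar\'e inequality.

We also construct two infinitely differentiable weights, positive on $(-1,1)$, for which the zeros are dense in the complex plane. This disproves a conjecture of Gautschi and Kuijlaars on the location of the zeros. The conjecture is shown to hold under an integrability condition on $\mu_0$, satisfied by all Jacobi weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_0$ and $\mu_1$ be finite positive Borel measures on $\R$ with compact supports, where $\supp\mu_0$ is infinite. They define the Sobolev inner product
\begin{equation}\label{eq:ip}
\langle p,q\rangle=\int p\,\overline{q}\,d\mu_0+\int p'\,\overline{q'}\,d\mu_1,\qquad \|p\|^2=\langle p,p\rangle .
\end{equation}
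The Sobolev orthogonal polynomial $S_n$ is the monic polynomial of degree $n$ such that
\begin{equation}\label{eq:orth}
\langle S_n,x^k\rangle=0,\qquad k=0,\dots,n-1.
\end{equation}
We write $I$ for the convex hull of $\supp\mu_0$, and $\Delta$ for that of $\Sigma=\supp\mu_0\cup\supp\mu_1$.

If $\mu_1=0$, then all zeros of $S_n$ lie in $\Delta$. Althammer \cite{Alt} observed that this fails in general. L\'opez Lagomasino and Pijeira \cite{LP} showed that the zeros of all the $S_n$ at least form a bounded set, provided that
\begin{equation}\label{eq:mult}
\|xp\|\le C\|p\|\qquad\text{for all polynomials }p.
\end{equation}
This condition and its relation to the zeros have been studied extensively, see, e.g., \cite{CD,CPRR,DS,LPP,Rod}. It is not automatic. For example, it fails whenever $\mu_1\neq0$ and the two supports are disjoint. The basic question, discussed in \cite{LPP} and in the surveys \cite{MX,MF}, is therefore the following.

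\medskip
\noindent\textit{Does compactness of the supports imply that the zeros of $(S_n)_{n\ge1}$ are bounded?}
\medskip

A more precise statement is expected for regular measures. Call the pair $(\mu_0,\mu_1)$ regular if both measures are regular in the sense of \cite{ST} and both supports are regular for the Dirichlet problem. Gautschi and Kuijlaars \cite{GK} proved that for such pairs
\begin{equation}\label{eq:GK}
\frac1n\sum_{S_n'(z)=0}\delta_z\longrightarrow\omega_\Sigma\qquad\text{in the weak$^*$ sense},
\end{equation}
where $\omega_\Sigma$ is the equilibrium measure of $\Sigma$. Let $g_\Sigma$ be the Green function of $\overline\C\setminus\Sigma$ with pole at infinity. Let $V$ be the union, over all $r>0$, of those components of $\{g_\Sigma<r\}$ that do not meet $\supp\mu_0$. It is shown in \cite{GK} that all but $o(n)$ zeros of $S_n$ approach $\overline V\cup\Sigma$, and it is conjectured there that
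\begin{equation}\label{eq:conj}
\text{every open set containing $\overline V\cup\Delta$ contains all zeros of $S_n$ for large $n$.}
\end{equation}
To the best of our knowledge, both the question and the conjecture have remained open.

This paper answers both in the negative and identifies the property of $\mu_0$ that is responsible. The zeros are bounded for every $\mu_1$ if and only if $\mu_0$ satisfies the Poincar\'e inequality (Theorem~\ref{thm:main}). The positive half of this statement comes with an explicit bound and does not need \eqref{eq:mult}. If $\mu_0$ satisfies a somewhat stronger integrability condition, then \eqref{eq:conj} is true (Theorem~\ref{thm:limit}). In general \eqref{eq:conj} is false, even for smooth weights on one interval, whose zeros can be dense in $\C$ (Theorem~\ref{thm:smooth}).

Our constructions have a parallel in the treatment of rational perturbations by Kozhan and Vaktn\"as \cite{KV}, which extends Uvarov's formula \cite{Uva}. There, adding masses at the zeros of a polynomial $\Phi$ is the perturbation $\Phi\widetilde\mu=\Phi\mu$. It has no effect on multiples of $\Phi$, and what remains is a finite system of conditions at the zeros of $\Phi$. The determinant of this system vanishes exactly when there is a solution of too low degree. See \cite{Koz} for a recent use of such normality criteria in locating zeros.

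For \eqref{eq:ip} the degree never drops, but it can come arbitrarily close to dropping. For instance, if $\mu_0$ consists of masses at the $n-1$ zeros of a monic polynomial $\Phi$ and $\mu_1=\delta_0$, then
\begin{equation}\label{eq:det}
S_n(x)=D_n^{-1}\det\begin{pmatrix}x\Phi(x)&\Phi(x)\\ \Phi(0)&\Phi'(0)\end{pmatrix},\qquad D_n=\Phi'(0),
\end{equation}
and a zero escapes to infinity as $D_n\to0$ with $\Phi(0)$ bounded away from $0$. To obtain our theorems we choose the polynomial first and place small masses at its zeros or critical points, where they do not change its norm. The work then consists in proving a quantitative form of normality, namely that no polynomial of lower degree can compete with the chosen one. The use of small masses to spoil the asymptotics of orthogonal polynomials goes back at least to Rakhmanov \cite{Rak}.

Section~\ref{s:prel} collects the tools. The three theorems are stated and proved in Section~\ref{s:main}, and Section~\ref{s:special} applies them to particular measures. In Section~\ref{s:example} we use \eqref{eq:det} to show that the zeros can grow at any prescribed rate, already when $\mu_1$ is a single point mass.

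\section{Preliminaries}\label{s:prel}

\subsection{Sobolev Orthogonal Polynomials}\hfill\\

The polynomials $S_n$ are real. Since $\int S_n\,d\mu_0=0$ for $n\ge1$, each of them has a zero in $I$. We say that $z$ is a limit point of the zeros if every neighbourhood of $z$ contains a zero of $S_n$ for infinitely many $n$, and similarly for the critical points. An affine change of variable transports both measures and multiplies one of them by a constant, so we are free to normalize an interval to $[-1,1]$. We write $T_k$ for the Chebyshev polynomials, $T_k(\cos\theta)=\cos k\theta$.

The next lemma also covers measures $\mu_0$ with finite support.

\begin{lem}\label{lem:cont}
Assume that \eqref{eq:ip} is positive definite on polynomials of degree less than $n$. If $S_n$ (or $S_n'$) has a zero in an open set $U$, then this remains true after any sufficiently small change in the moments of $\mu_0$ and $\mu_1$ of order at most $2n$.
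\end{lem}
\begin{proof}
The coefficients of $S_n$ solve the non-singular linear system \eqref{eq:orth}, so they depend continuously on these moments. Hence so do the zeros and the critical points.
\end{proof}

\begin{lem}\label{lem:force}
Let $P$ be a real polynomial of degree $n$, let $\Gamma$ be a Jordan curve, and let $k\in\{0,1\}$. Suppose that $|R^{(k)}|<|P^{(k)}|$ on $\Gamma$ for every real polynomial $R$ with $\deg R<n$ and $\|R\|\le\|P\|$. Then $S_n^{(k)}$ and $P^{(k)}$ have the same number of zeros inside $\Gamma$.
\end{lem}
\begin{proof}
The orthogonal projection $R$ of $P$ onto the polynomials of degree less than $n$ is real and satisfies $\|R\|\le\|P\|$. Since $P-R$ is a non-zero multiple of $S_n$, Rouch\'e's theorem applies.
\end{proof}

\subsection{The Poincar\'e Inequality}\hfill\\

Let $\|\cdot\|_0$ be the norm of $L^2(\mu_0)$ and let $|\mu_0|$ be the total mass of $\mu_0$. For a continuous function $f$ on $I$, let $Jf$ be the antiderivative of $f$ with $\int Jf\,d\mu_0=0$. Among all antiderivatives of $f$ it has the smallest norm in $L^2(\mu_0)$.

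\begin{defn}
We say that $\mu_0$ satisfies the Poincar\'e inequality with constant $\kappa$ if
\begin{equation}\label{eq:poincare}
\|Jf\|_0\le\kappa\|f\|_0\qquad\text{for all polynomials }f.
\end{equation}
\end{defn}

By Weierstrass' theorem, \eqref{eq:poincare} then holds for all continuous $f$, and $J$ extends to a bounded operator on $L^2(\mu_0)$. The measures satisfying \eqref{eq:poincare} are described explicitly by Muckenhoupt's condition, see \cite{Muc,BG}. We only need the following sufficient condition, in which $w$ is the density of the absolutely continuous part of $\mu_0$.

\begin{lem}\label{lem:HS}
Let $I=[a,b]$ and assume
\begin{equation}\label{eq:HS}
\int_a^b\frac{\mu_0([a,t])\,\mu_0([t,b])}{w(t)}\,dt<\infty .
\end{equation}
Then $J$ extends to a compact operator on $L^2(\mu_0)$. In particular, \eqref{eq:poincare} holds for some $\kappa$.
\end{lem}
\begin{proof}
We have $Jf(x)=\int_a^bk(x,t)f(t)\,dt$ with $k(x,t)=\mathbf 1_{\{t<x\}}-\mu_0((t,b])/|\mu_0|$, and
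$$
\int k(x,t)^2\,d\mu_0(x)=\frac{\mu_0([a,t])\,\mu_0((t,b])}{|\mu_0|}.
$$
By \eqref{eq:HS}, the kernel $k(x,t)/w(t)$ defines a Hilbert--Schmidt operator from $L^2(w\,dt)$ to $L^2(\mu_0)$. The operator $J$ is its composition with the restriction map $L^2(\mu_0)\to L^2(w\,dt)$.
\end{proof}

\subsection{Perturbed Chebyshev Nodes}\hfill\\

The first estimate below is proved by the perturbation argument of Duffin and Eachus \cite{DE}.

\begin{lem}\label{lem:nodes}
Let $g$ be a real polynomial, let $A>1+2\max_{[-1,1]}|g|$, and put $\Phi=AT_N+g$. For all large $N$, the polynomial $\Phi$ has $N$ simple zeros $y_1,\dots,y_N$ in $(-1,1)$, and these become dense in $[-1,1]$ as $N\to\infty$. Moreover, every real polynomial $\ell$ with $\deg\ell<N$ satisfies
\begin{equation}\label{eq:nodes}
\int_{-1}^1|\ell(x)|\,dx\le8|\ell|_N,\qquad\left|\frac{\ell(z)}{\Phi(z)}\right|\le\frac{2|\ell|_N}{\dist(z,[-1,1])},
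\end{equation}
where $|\ell|_N^2=\frac1N\sum_{i=1}^N\ell(y_i)^2$.
\end{lem}
\begin{proof}
Let $N>\deg g$ and $t_i=(i-\frac12)\pi/N$. On the interval $|\theta-t_i|\le\pi/(6N)$ the function $\cos N\theta$ runs between $-\frac12$ and $\frac12$. Hence this interval contains a point $\theta_i$ such that $y_i=\cos\theta_i$ is a zero of $\Phi$. This accounts for all $N$ zeros.

Put $u(\theta)=\ell(\cos\theta)$ and $\|u\|_*^2=\frac1\pi\int_0^\pi u^2\,d\theta$. For every $p\ge0$, the function $(u^{(p)})^2$ is an even trigonometric polynomial of degree less than $2N$. Therefore
$$
\frac1N\sum_{i=1}^Nu^{(p)}(t_i)^2=\|u^{(p)}\|_*^2\le N^{2p}\|u\|_*^2,
$$
with equality for $p=0$. Expanding $u(\theta_i)$ in a Taylor series at $t_i$ and using the triangle inequality, we get
$$
|\ell|_N\ge\Big(1-\sum_{p\ge1}\frac{(\pi/6)^p}{p!}\Big)\|u\|_*=(2-e^{\pi/6})\|u\|_*\ge0.3\,\|u\|_* .
$$
Since $\int_{-1}^1|\ell|\,dx=\int_0^\pi|u|\sin\theta\,d\theta\le\pi\|u\|_*/\sqrt2$, the first estimate follows.

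Next, $|T_N'(y_i)|=N|\sin N\theta_i|/\sin\theta_i\ge\sqrt3N/2$, so $|\Phi'(y_i)|\ge N/2$ for large $N$. The second estimate follows from the partial fraction decomposition
$$
\frac{\ell(z)}{\Phi(z)}=\sum_{i=1}^N\frac{\ell(y_i)}{\Phi'(y_i)(z-y_i)}.\qedhere
$$
\end{proof}

\section{Main Results}\label{s:main}

\subsection{A Criterion for Boundedness}\hfill\\

Let $\mathcal M(I)$ be the set of probability measures on $I$. With the weak$^*$ topology it is a compact metrizable space. We write $|\Delta|$ for the length of $\Delta$.

\begin{thm}\label{thm:main}
The zeros of $(S_n)_{n\ge1}$ form a bounded set for every compactly supported $\mu_1$ if and only if $\mu_0$ satisfies the Poincar\'e inequality. More precisely:
\begin{itemize}
\item[(i)] If \eqref{eq:poincare} holds, then for every $\mu_1$ and every $n\ge1$, the critical points of $S_n$ lie within distance $\kappa$ of $\Delta$, and the zeros lie within distance $|\Delta|+2\kappa$ of $\Delta$.
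\item[(ii)] If \eqref{eq:poincare} fails for every $\kappa$, then for all $\mu_1$ in a dense $G_\delta$ subset of $\mathcal M(I)$, every point of $\R\setminus I$ is a limit point of the critical points, and the zeros are unbounded.
\end{itemize}
\end{thm}

\begin{rem}
Writing a zero as a Rayleigh quotient is standard, see \cite{DS,LP}. In the proof of (i) we do this for the zeros of $S_n'$ instead of those of $S_n$. The error term then involves only $\mu_0$, which is why nothing is required of $\mu_1$.
\end{rem}

\begin{proof}
(i) Let $S_n'(z)=0$. Put $q=cS_n'/(x-z)$ and $Q=Jq$, where $c>0$ is chosen so that $\|Q\|=1$. The polynomial
\begin{equation}\label{eq:G}
G=(x-z)Q-cS_n
\end{equation}
satisfies $G'=Q$. Since $\deg Q=n-1$, we have
$$
0=\langle cS_n,Q\rangle=\int\big((x-z)Q-G\big)\overline Q\,d\mu_0+\int(x-z)|q|^2\,d\mu_1 .
$$
The number $\int x|Q|^2d\mu_0+\int x|q|^2d\mu_1$ belongs to $\Delta$, because $\|Q\|=1$. Hence
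\begin{equation}\label{eq:dist}
\dist(z,\Delta)\le\left|\int G\,\overline Q\,d\mu_0\right| .
\end{equation}
As $Q$ has mean zero, we may replace $G$ by $JQ$ in this integral. By \eqref{eq:poincare} it is then at most $\kappa\|Q\|_0^2\le\kappa$.

Now let $x_0\in I$ be a zero of $S_n$, and let $z\ne x_0$ be another zero. We claim that some critical point $\zeta$ satisfies $|z-\zeta|\le|x_0-\zeta|$. This is a classical consequence of the Grace--Walsh--Szeg\H{o} theorem \cite{RS}. That theorem says that if $F$ is symmetric and affine in each variable, and $\zeta_1,\dots,\zeta_{n-1}$ lie in an open half-plane, then $F(\zeta_1,\dots,\zeta_{n-1})=F(\zeta,\dots,\zeta)$ for some $\zeta$ in that half-plane. If the claim were false, we could apply it to $F=\int_{x_0}^z\prod_i(t-\zeta_i)\,dt$, which vanishes at the critical points, and to the half-plane $|z-\zeta|>|x_0-\zeta|$. This would give $(z-\zeta)^n=(x_0-\zeta)^n$ for some $\zeta$ in the half-plane, which is impossible. Consequently
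$$
\dist(z,\Delta)\le|x_0-\zeta|+\kappa\le|\Delta|+2\kappa .
$$

(ii) After an affine change of variable and a rescaling of $\mu_0$ we have $I=[-1,1]$. Fix $z_0\in\R\setminus I$, a radius $0<\rho\le\frac12\dist(z_0,I)$, and $n_0\ge1$. Let $\mathcal O$ be the set of $\mu_1\in\mathcal M(I)$ such that $S_n'$ has a zero in the disc $|z-z_0|<\rho$ for some $n>n_0$. By Lemma~\ref{lem:cont}, $\mathcal O$ is open. It is enough to show that $\mathcal O$ is dense. Indeed, we may then intersect these sets over all rational $z_0$ and $\rho$ and all $n_0$. The zeros are unbounded on this intersection by the Gauss--Lucas theorem.

Fix $\nu\in\mathcal M(I)$ and $0<\delta<1$, and put $Z=1+|z_0|$. Let $0<\eps<1/(4Z)$ be a number to be specified below. Since \eqref{eq:poincare} fails, there is a real polynomial $G$ with
$$
\int G\,d\mu_0=0,\qquad\|G\|_0=1,\qquad\|G'\|_0\le\eps .
$$
Put $g=\big(G+(x-z_0)G'\big)'$. Then $(x-z_0)g=\big((x-z_0)^2G'\big)'$, and so
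$$
\|Jg\|_0\ge1-Z\eps>\tfrac34,\qquad\|J((x-z_0)g)\|_0\le Z^2\eps .
$$
Let $\Phi=AT_N+g$ and $y_1,\dots,y_N$ be as in Lemma~\ref{lem:nodes}. As $N\to\infty$, the functions $JT_N$ and $J(xT_N)$ tend to $0$ uniformly on $I$. Thus, for all large $N$, the polynomial $P=J((x-z_0)\Phi)$ of degree $n=N+2$ and the polynomial $J\Phi$ satisfy
\begin{equation}\label{eq:twonorms}
\|P\|_0\le\eta:=2Z^2\eps,\qquad\|J\Phi\|_0\ge\tfrac12 .
\end{equation}
Let $\nu_N$ be obtained from $\nu$ by moving the mass at each point to a nearest node $y_i$, and put
$$
\mu_1=(1-\delta)\nu_N+\frac\delta N\sum_{i=1}^N\delta_{y_i}.
$$
Since $\Phi\mu_1=0$, we have $\|P\|=\|P\|_0\le\eta$.

Let $R$ be real, with $\deg R<n$ and $\|R\|\le\|P\|$. Write $R'=c\Phi+\ell$, where $c$ is a constant and $\deg\ell<N$. Then
$$
\|cJ\Phi+J\ell\|_0^2+\delta|\ell|_N^2\le\|R\|^2\le\eta^2 .
$$
In particular $|\ell|_N\le\eta/\sqrt\delta$. The first estimate in \eqref{eq:nodes} gives $\|J\ell\|_0\le8\eta\sqrt{|\mu_0|/\delta}$, so \eqref{eq:twonorms} yields $|c|\le2\eta(1+8\sqrt{|\mu_0|/\delta})$. By the second estimate in \eqref{eq:nodes}, on the circle $|z-z_0|=\rho$ we have
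$$
\left|\frac{R'}{\Phi}\right|\le2\eta\left(1+8\sqrt{|\mu_0|/\delta}+\frac1{\rho\sqrt\delta}\right),\qquad\left|\frac{P'}{\Phi}\right|=\rho .
$$
The bracket does not depend on $\eps$, $G$, $A$ or $N$. We choose $\eps$ so small that the first bound is less than $\rho$. Since $P'(z_0)=0$, Lemma~\ref{lem:force} shows that $\mu_1\in\mathcal O$ for all large $N$. Finally, $\nu_N\to\nu$ as $N\to\infty$, and $\delta$ was arbitrary. Hence $\nu$ is in the closure of $\mathcal O$.
\end{proof}

\subsection{Limit Points of the Zeros}\hfill\\

When $J$ is compact, the right-hand side of \eqref{eq:dist} cannot keep a critical point away from $\Delta$ as $n\to\infty$.

\begin{thm}\label{thm:limit}
Assume that $\mu_0$ satisfies \eqref{eq:HS}. Then, for every compactly supported $\mu_1$, all limit points of the critical points lie in $\Delta$. If in addition the pair $(\mu_0,\mu_1)$ is regular, then \eqref{eq:conj} holds.
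\end{thm}

\begin{proof}
Suppose that $S_n'(z_n)=0$ and $z_n\to z_0\notin\Delta$ along a subsequence. Let $c_n$, $Q_n$, $G_n$ be the quantities from \eqref{eq:G} for $z=z_n$, and put $H_n=c_nS_n$. By \eqref{eq:G}, the mean of $G_n$ equals that of $(x-z_n)Q_n$. Together with \eqref{eq:poincare}, this shows that $\|G_n\|_0$ is bounded, and hence so is $\|H_n\|_0$. Also $H_n'=(x-z_n)Q_n'$ is bounded in $L^2(\mu_1)$. The pairs $(H_n,H_n')$ therefore form a bounded orthogonal sequence in $L^2(\mu_0)\oplus L^2(\mu_1)$. It follows that $H_n\to0$ weakly in $L^2(\mu_0)$.

Put $Y_n=G_n/(x-z_n)$. By \eqref{eq:G} and $G_n'=Q_n$,
$$
Y_n'=\frac{H_n}{(x-z_n)^2},\qquad Y_n=Q_n-\frac{H_n}{x-z_n}.
$$
The first identity shows that $Y_n'\to0$ weakly, so $\|JY_n'\|_0\to0$ by Lemma~\ref{lem:HS}. The second shows that the mean of $Y_n$ tends to $0$. Hence $\|Y_n\|_0\to0$, and so $\|G_n\|_0\to0$. Now \eqref{eq:dist} gives $z_0\in\Delta$, a contradiction.

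Next let the pair be regular. Note that \eqref{eq:HS} forces $\supp\mu_0=I$. The zeros are bounded by Theorem~\ref{thm:main}, so it suffices to rule out that $S_n(z_n)=0$ and $z_n\to z_0\notin\overline V\cup\Delta$ along a subsequence. By \eqref{eq:GK} and the first part of the proof,
\begin{equation}\label{eq:logder}
|S_n'|^{1/n}\to\cp(\Sigma)e^{g_\Sigma},\qquad\frac{S_n''}{nS_n'}\to h,\qquad h(z)=\int\frac{d\omega_\Sigma(t)}{z-t},
\end{equation}
uniformly near $z_0$. Since $z_0\notin\Delta$, we have $h(z_0)\ne0$. Put $\xi=\overline{h(z_0)}/|h(z_0)|$. Choose $\tau>0$ so that the disc $|z-z_0|\le2\tau$ avoids $\overline V\cup\Delta$ and $\operatorname{Re}(\xi h)>\frac12|h(z_0)|$ on it. Then $g_\Sigma$ increases along the segment from $z_1=z_0-\tau\xi$ to $z_0$. Fix $r$ with $g_\Sigma(z_1)<r<g_\Sigma(z_0)$.

Since $z_1\notin V$, the component of $\{g_\Sigma<r\}$ containing $z_1$ meets $I$, and hence contains $I$. A zero of $S_n$ in $I$ can thus be joined to $z_n-\tau\xi$ by a path of bounded length in a fixed compact subset of this component. By \eqref{eq:GK} and the principle of descent, integration of $S_n'$ along this path gives
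$$
|S_n(z_n-\tau\xi)|\le(\cp(\Sigma)e^r)^n
$$
for large $n$. On the other hand,
$$
S_n(z_n)-S_n(z_n-\tau\xi)=\xi S_n'(z_n)\int_0^\tau\exp\left(-\xi\int_0^s\frac{S_n''}{S_n'}(z_n-t\xi)\,dt\right)ds=\frac{S_n'(z_n)}{nh(z_0)}(1+o(1)),
$$
by \eqref{eq:logder} and dominated convergence in the variable $ns$. The $n$-th root of the modulus of this expression tends to $\cp(\Sigma)e^{g_\Sigma(z_0)}>\cp(\Sigma)e^r$. Hence $S_n(z_n)\ne0$ for large $n$, a contradiction.
\end{proof}

\subsection{Smooth Weights with Dense Zeros}\hfill\\

The measures $\mu_1$ in Theorem~\ref{thm:main}(ii) need not be regular. If we perturb both measures, we can keep the pair regular and place a zero anywhere.

\begin{thm}\label{thm:smooth}
There are functions $w_0,w_1\in C^\infty(\R)$, positive on $(-1,1)$ and zero elsewhere, such that for $d\mu_j=w_j\,dx$ every point of $\C$ is a limit point of the zeros of $S_n$.
\end{thm}

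\begin{rem}
This pair is regular by the Erd\H{o}s--Tur\'an criterion \cite{ST}, and $\Delta=[-1,1]$, $V=\varnothing$. So \eqref{eq:conj} is false.
\end{rem}

Let $\mathcal W[a,b]$ be the class of $w\in C^\infty(\R)$ that are positive on $(a,b)$, vanish elsewhere, and satisfy Szeg\H{o}'s condition
$$
\int_a^b\frac{\log w(x)}{\sqrt{(x-a)(b-x)}}\,dx>-\infty .
$$
An example is $w(x)=\exp\big(-((x-a)(b-x))^{-1/4}\big)$ on $(a,b)$. The theorem will follow by iterating the next statement.

\begin{prop}\label{prop:step}
Let $w_0,w_1\in\mathcal W[-1,1]$, let $b>1$, and let $U\subset\C\setminus\R$ be an open disc. For all large $n$ there are non-negative functions $s_{0,n},s_{1,n}\in C^\infty(\R)$, supported in $(1,b)$, such that the polynomial $S_n$ of the weights $w_0+s_{0,n}$ and $w_1+s_{1,n}$ has a zero in $U$. These functions and each of their derivatives tend to $0$ uniformly as $n\to\infty$.
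\end{prop}

\begin{proof}
We use the map $x(\zeta)=\frac12(\zeta+\zeta^{-1})$ from the unit disc $\D$ onto $\overline\C\setminus[-1,1]$. To a real polynomial $R=\sum_{k=0}^nr_kT_{n-k}$ we associate
\begin{align}
R^\sharp(\zeta)&=2\zeta^nR(x(\zeta))=\sum_{k=0}^nr_k(\zeta^k+\zeta^{2n-k}),\label{eq:sharp}\\
R^\flat(\zeta)&=R^\sharp(\zeta)-\frac\zeta n(R^\sharp)'(\zeta)=\frac{\zeta^{n-1}(1-\zeta^2)}{n}R'(x(\zeta))=\sum_{k=0}^nr_k\Big(1-\frac kn\Big)(\zeta^k-\zeta^{2n-k}).\label{eq:flat}
\end{align}
Let $D$ be the outer function in $\D$ with $|D(e^{i\theta})|^2=w_1(\cos\theta)/|\sin\theta|$. It exists and is bounded because $w_1\in\mathcal W[-1,1]$. By \eqref{eq:flat},
\begin{equation}\label{eq:H2}
\|DR^\flat\|_{H^2}^2=\frac4{\pi n^2}\int(R')^2w_1\,dx .
\end{equation}
Put $K=6\|D\|_\infty$. Choose $\zeta_0\in\D$ with $x(\zeta_0)\in U$, and a circle $\Gamma\subset\D$ around $\zeta_0$ whose closed disc is mapped into $U$. Put $q(\zeta)=(\zeta-\zeta_0)(\zeta-\overline{\zeta_0})$. Finally, fix distinct points $\alpha_1,\alpha_2,\dots$ in a compact subinterval of $\{\alpha\in(0,1):x(\alpha)<b\}$.

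\smallskip
\textit{Step 1: the number of masses.} There is $m$ with the following property. If $\psi$ is analytic in $\D$ and
\begin{equation}\label{eq:psi}
\|D\psi\|_{H^2}\le K,\qquad\psi(0)=0,\qquad(\psi/q)'(\alpha_i)=0,\quad i=1,\dots,m,
\end{equation}
then $|\psi|<\frac12|q|$ on $\Gamma$. Otherwise we could take a counterexample for each $m$. These form a normal family, since $D$ has no zeros. For a limit function $\psi$, the derivative $(\psi/q)'$ vanishes at all the $\alpha_i$. So $\psi/q$ is constant, and the constant is $0$ because $\psi(0)=0$. This contradicts $\max_\Gamma|\psi/q|\ge\frac12$.

\smallskip
\textit{Step 2: the polynomial and the perturbation.} With this $m$, put
$$
B(\zeta)=\prod_{i=1}^m\frac{\zeta-\alpha_i}{1-\alpha_i\zeta},\qquad v=qB=\sum_{k\ge0}v_k\zeta^k,\qquad P_n=\sum_{k=0}^nv_kT_{n-k}.
$$
The $v_k$ are real, $v_0\ne0$, $\sum|v_k|<\infty$, and $\sum v_k^2=\|q\|_{H^2}^2\le16$. Thus $\deg P_n=n$, and both $P_n^\sharp$ and $P_n^\flat$ converge to $v$ locally uniformly in $\D$. By Hurwitz's theorem, for large $n$ the polynomial $P_n$ has a zero inside $x(\Gamma)$. Likewise $P_n^\sharp$ and $P_n^\flat$ have simple real zeros $\alpha_{n,i}\to\alpha_i$ and $\beta_{n,i}\to\alpha_i$, respectively, for $i=1,\dots,m$. These correspond to zeros and to critical points of $P_n$.

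Fix a smooth probability density $h$ supported in $[-1,1]$, and write $h_{n,\alpha}(t)=n^4h\big(n^4(t-x(\alpha))\big)$. Put
$$
s_{0,n}=n^8\sum_{i=1}^m\alpha_{n,i}^{2n}\,h_{n,\alpha_{n,i}},\qquad s_{1,n}=n^6\sum_{i=1}^m\beta_{n,i}^{2n}\,h_{n,\beta_{n,i}}.
$$
For large $n$ these functions are supported in $(1,b)$, and each of their derivatives is exponentially small. From now on, $\|\cdot\|$ is the Sobolev norm of the weights $w_j+s_{j,n}$.

Let $\alpha$ be one of the $\alpha_{n,i}$ or $\beta_{n,i}$. On the support of $h_{n,\alpha}$ we have $\zeta=\alpha+O(n^{-4})$, and so $(\alpha/\zeta)^n\to1$. By \eqref{eq:sharp} and \eqref{eq:flat}, every real $R$ with $\deg R\le n$ satisfies
\begin{equation}\label{eq:bumps}
\int R^2s_{0,n}\,dx+\int(R')^2s_{1,n}\,dx\asymp n^8\sum_{i=1}^m\left(\int(R^\sharp)^2h_{n,\alpha_{n,i}}\,dx+\int(R^\flat)^2h_{n,\beta_{n,i}}\,dx\right),
\end{equation}
with constants independent of $n$ and $R$. For $R=P_n$, the functions $P_n^\sharp$ and $P_n^\flat$ are $O(n^{-4})$ on the respective supports, so \eqref{eq:bumps} is $O(1)$. We also have $\int P_n^2w_0\,dx=O(1)$ and $\|P_n^\flat\|_{H^2}^2\le32$. Therefore \eqref{eq:H2} gives
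\begin{equation}\label{eq:Pnorm}
\frac4{\pi n^2}\|P_n\|^2\le32\|D\|_\infty^2+o(1)\le K^2
\end{equation}
for large $n$.

\smallskip
\textit{Step 3: polynomials of lower degree.} Let $R_n=\sum_{k=1}^nr_{n,k}T_{n-k}$ be real polynomials with $\|R_n\|\le\|P_n\|$, for $n$ in an infinite set. We show that $|R_n^\sharp|<|P_n^\sharp|$ on $\Gamma$ along a subsequence. This implies that the hypothesis of Lemma~\ref{lem:force} holds for $P_n$ and $x(\Gamma)$ for all large $n$, which proves the proposition.

By \eqref{eq:H2} and \eqref{eq:Pnorm} we have $\|DR_n^\flat\|_{H^2}\le K$. Passing to a subsequence, $R_n^\flat\to u$ locally uniformly in $\D$, where $\|Du\|_{H^2}\le K$ and $u(0)=0$.

We claim that also $R_n^\sharp\to u$. Fix $0<\rho<1$. Cauchy's estimate for \eqref{eq:flat} and the inequality $n/(n-k)\le k+1$ give $|r_{n,k}|\le C_\rho(k+1)\rho^{-k}$ for $k<n$. On $[-1,1]$ we have $|R_n-r_{n,n}|\le\sum_{k<n}|r_{n,k}|$, and $\int R_n^2w_0\,dx=O(n^2)$, so $r_{n,n}=O(n^2\rho^{-n})$. Hence
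$$
R_n^\sharp-R_n^\flat=\sum_{k=1}^nr_{n,k}\left(\frac kn\zeta^k+\Big(2-\frac kn\Big)\zeta^{2n-k}\right)\to0
$$
locally uniformly in $|\zeta|<\rho$. The claim follows, since $\rho$ was arbitrary.

Fix $i\le m$. The left-hand side of \eqref{eq:bumps} for $R=R_n$ is $O(n^2)$. So $R_n^\sharp$ is $O(n^{-3})$ at some point within $O(n^{-4})$ of $\alpha_{n,i}$, and the same holds for $R_n^\flat$ and $\beta_{n,i}$. The derivatives of $R_n^\sharp$ and $R_n^\flat$ are locally bounded, and therefore
\begin{equation}\label{eq:small}
\eps_n:=R_n^\sharp(\alpha_{n,i})=O(n^{-3}),\qquad R_n^\flat(\beta_{n,i})=O(n^{-3}).
\end{equation}
The functions $\varphi_n=(R_n^\sharp-\eps_n)/P_n^\sharp$ are analytic in a fixed small disc around $\alpha_i$. They converge to $u/v$ on its boundary, and hence inside. In particular, $u/v$ is analytic at $\alpha_i$. Applying $1-\frac\zeta n\frac d{d\zeta}$ to $R_n^\sharp=\eps_n+\varphi_nP_n^\sharp$, we get
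$$
R_n^\flat=\eps_n+\varphi_nP_n^\flat-\frac\zeta n\varphi_n'P_n^\sharp .
$$
At $\beta=\beta_{n,i}$ we have $P_n^\flat(\beta)=0$, that is, $P_n^\sharp(\beta)=\frac\beta n(P_n^\sharp)'(\beta)$. Thus \eqref{eq:small} gives
$$
\beta^2\varphi_n'(\beta)(P_n^\sharp)'(\beta)=n^2\big(\eps_n-R_n^\flat(\beta)\big)\to0 .
$$
Since $(P_n^\sharp)'(\beta)\to v'(\alpha_i)\ne0$, we conclude that $(u/v)'(\alpha_i)=0$.

The function $\psi=u/B$ is therefore analytic in $\D$, with $\psi/q=u/v$. Division by a Blaschke product preserves the $H^2$ norm, so $\psi$ satisfies \eqref{eq:psi}. By Step 1, $|u|<\frac12|v|$ on $\Gamma$. Hence $|R_n^\sharp|<|P_n^\sharp|$ on $\Gamma$ for large $n$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $U_1,U_2,\dots$ be all open discs in $\C\setminus\R$ with rational centre and radius, and put $b_k=1-2^{-k}$. Start with any $w_0^{(0)},w_1^{(0)}\in\mathcal W[-1,b_0]$ and $n_0=0$. We construct weights $w_j^{(k)}\in\mathcal W[-1,b_k]$, degrees $n_k>n_{k-1}$, and numbers $\eta_k>0$ such that the following holds. The polynomial $S_{n_k}$ of the weights $w_j^{(k)}$ has a zero in $U_k$, and this persists if we add to them any non-negative functions on $[-1,1]$ bounded by $\eta_k$.

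Given $w_j^{(k-1)}$, apply Proposition~\ref{prop:step} after an affine change of variable. It provides smooth non-negative functions supported in $(b_{k-1},b_k)$ whose addition puts a zero of some $S_{n_k}$, $n_k>n_{k-1}$, in $U_k$. Then add to both weights a small positive multiple of an element of $\mathcal W[-1,b_k]$. The resulting weights $w_j^{(k)}$ belong to $\mathcal W[-1,b_k]$. By Lemma~\ref{lem:cont} the zero stays in $U_k$, and a suitable $\eta_k$ exists. Both additions can be made so small that
$$
\|w_j^{(k)}-w_j^{(k-1)}\|_{C^k(\R)}\le2^{-k}\min\{1,\eta_1,\dots,\eta_{k-1}\}.
$$
The weights increase and converge in $C^\infty(\R)$. Their limits $w_0,w_1$ are positive exactly on $(-1,1)$, and the corresponding $S_{n_k}$ has a zero in $U_k$ for every $k$. Every non-empty open set contains infinitely many $U_k$, so the proof is complete.
\end{proof}

\section{Special cases}\label{s:special}

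\subsection{Jacobi Weights and Disjoint Intervals}\hfill\\

Let $d\mu_0=(1-x)^\alpha(1+x)^\beta dx$ on $[-1,1]$, with $\alpha,\beta>-1$. The integrand in \eqref{eq:HS} is bounded. Hence the zeros are bounded for every compactly supported $\mu_1$, and \eqref{eq:conj} holds whenever the pair is regular. For Lebesgue measure on $I$ we may take $\kappa=|I|/\pi$ in Theorem~\ref{thm:main}(i).

This covers the case of two disjoint intervals, studied numerically in \cite{GK}. There \eqref{eq:mult} is not available. Indeed, there are polynomials $p$ that tend to $0$ near $\supp\mu_0$ and to $1$ near $\supp\mu_1$, together with their derivatives. For these, $\|p\|\to0$ while $\|xp\|^2\to|\mu_1|$.

\subsection{Gaps and Interior Zeros of the Weight}\hfill\\

Suppose $\supp\mu_0$ is not an interval. Then there is a smooth function that is locally constant, but not constant, near $\supp\mu_0$, so \eqref{eq:poincare} fails. By Theorem~\ref{thm:main}(ii), every such $\mu_0$ has unbounded zeros for a generic $\mu_1\in\mathcal M(I)$.

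One zero of the weight can have the same effect. Let $d\mu_0=|x|^\gamma dx$ on $[-1,1]$, with $\gamma>-1$. If $\gamma<1$, then \eqref{eq:HS} holds. If $\gamma\ge1$, take $f_\eps(x)=\big((|x|+\eps)\log(1/\eps)\big)^{-1}$. As $\eps\to0$ we have $\|f_\eps\|_0\to0$, while $Jf_\eps\to\operatorname{sgn}x$ in $L^2(\mu_0)$. So the zeros are bounded for every $\mu_1$ if and only if $\gamma<1$.

\section{Example: A single mass in the derivative}\label{s:example}

We return to \eqref{eq:det}. It shows that no bound on the zeros can be given in terms of the degree and the supports alone.

\begin{prop}
For every sequence of real numbers $(R_n)$ there is a finite discrete measure $\mu_0$ on $[-1,1]$, with infinite support, such that for
$$
\langle p,q\rangle=\int p\,\overline q\,d\mu_0+p'(0)\overline{q'(0)}
$$
the polynomial $S_n$ has a real zero larger than $R_n$ for every odd $n\ge3$.
\end{prop}

\begin{proof}
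First let $\mu_0$ consist of positive masses at distinct points $a_1,\dots,a_{n-1}\in[-1,1]\setminus\{0\}$, and put $\Phi(x)=\prod_i(x-a_i)$. A polynomial of degree less than $n$ has norm zero exactly when it is a constant multiple of $\Phi$ whose derivative vanishes at $0$. So the form is positive definite on these polynomials if and only if $D_n=\Phi'(0)\ne0$. In that case the right-hand side of \eqref{eq:det} is monic and has norm zero, so it equals $S_n$. Its zeros are $a_1,\dots,a_{n-1}$ and
$$
t_n=\frac{\Phi(0)}{\Phi'(0)}=-\Big(\sum_{i=1}^{n-1}\frac1{a_i}\Big)^{-1}.
$$

We now add the points two at a time. Whatever $a_1,\dots,a_{n-3}$ are, two new points $a_{n-2},a_{n-1}\in[-1,1]\setminus\{0\}$ can be chosen so that $1/a_{n-2}+1/a_{n-1}$ takes any given real value. We choose them so that $t_n>\max\{1,R_n\}$. Then $t_n$ is a simple zero of $S_n$. By Lemma~\ref{lem:cont}, the zero stays real and larger than $R_n$ if the total mass added later is small enough. It remains to let the masses decrease sufficiently fast.
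\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} P. Althammer, \textit{Eine Erweiterung des Orthogonalit\"atsbegriffes bei Polynomen und deren Anwendung auf die beste Approximation}, J. Reine Angew. Math. 211 (1962), 192--204.

\bibitem{BG} S. G. Bobkov and F. G\"otze, \textit{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

\bibitem{CD} M. Castro and A. J. Dur\'an, \textit{Boundedness properties for Sobolev inner products}, J. Approx. Theory 122 (2003), 97--111.

\bibitem{CPRR} E. Colorado, D. Pestana, J. M. Rodr\'iguez, and E. Romera, \textit{Muckenhoupt inequality with three measures and applications to Sobolev orthogonal polynomials}, J. Math. Anal. Appl. 407 (2013), 369--386.

\bibitem{DE} R. J. Duffin and J. J. Eachus, \textit{Some notes on an expansion theorem of Paley and Wiener}, Bull. Amer. Math. Soc. 48 (1942), 850--855.

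\bibitem{DS} A. J. Dur\'an and E. B. Saff, \textit{Zero location for nonstandard orthogonal polynomials}, J. Approx. Theory 113 (2001), 127--141.

\bibitem{GK} W. Gautschi and A. B. J. Kuijlaars, \textit{Zeros and critical points of Sobolev orthogonal polynomials}, J. Approx. Theory 91 (1997), 117--137.

\bibitem{Koz} R. Kozhan, \textit{Perfectness of partial Christoffel transforms of Nikishin systems}, arXiv:2611.01395.

\bibitem{KV} R. Kozhan and M. Vaktn\"as, \textit{Determinantal formulas for rational perturbations of multiple orthogonality measures}, arXiv preprint, July 2024.

\bibitem{LP} G. L\'opez Lagomasino and H. Pijeira Cabrera, \textit{Zero location and $n$th root asymptotics of Sobolev orthogonal polynomials}, J. Approx. Theory 99 (1999), 30--43.

\bibitem{LPP} G. L\'opez Lagomasino, H. Pijeira Cabrera, and I. P\'erez Izquierdo, \textit{Sobolev orthogonal polynomials in the complex plane}, J. Comput. Appl. Math. 127 (2001), 219--230.

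\bibitem{MX} F. Marcell\'an and Y. Xu, \textit{On Sobolev orthogonal polynomials}, Expo. Math. 33 (2015), 308--352.

\bibitem{MF} A. Mart\'inez-Finkelshtein, \textit{Analytic aspects of Sobolev orthogonal polynomials revisited}, J. Comput. Appl. Math. 127 (2001), 255--266.

\bibitem{Muc} B. Muckenhoupt, \textit{Hardy's inequality with weights}, Studia Math. 44 (1972), 31--38.

\bibitem{RS} Q. I. Rahman and G. Schmeisser, \textit{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{Rak} E. A. Rakhmanov, \textit{On Steklov's conjecture in the theory of orthogonal polynomials}, Mat. Sb. 108 (1979), 581--608.

\bibitem{Rod} J. M. Rodr\'iguez, \textit{A simple characterization of weighted Sobolev spaces with bounded multiplication operator}, J. Approx. Theory 153 (2008), 53--72.

\bibitem{ST} H. Stahl and V. Totik, \textit{General Orthogonal Polynomials}, Cambridge University Press, 1992.

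\bibitem{Uva} V. B. Uvarov, \textit{The connection between systems of polynomials that are orthogonal with respect to different distribution functions}, U.S.S.R. Comput. Math. and Math. Phys. 9 (1969), 25--36.

\end{thebibliography}

\end{document}
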